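\documentclass[12pt]{iopart}
\usepackage{bm}
\begin{document}

\title[Straggling and the exponent of pair production]{Straggling changes the
exponent of pair production in intense laser fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo calculations have found that {\em straggling} raises the pair yield
in counter-propagating laser beams by up to a factor of five. We prove that the
enhancement is unbounded: it is exponentially large when the quantum parameter
$\eta$ of the electron is small. In a rotating electric field with weak
radiation damping, the long-time pair rate is $\exp[-(S+o(1))/\eta]$, where $S$
is determined by explicit one-dimensional integrals and satisfies $4<S<4.101$.
Continuous losses give $16/3$. The growth rate of the avalanche has exponent
$S/2$, in place of the value $8/3$ derived from a mean trajectory. An
exponential enhancement persists for any strength of damping, and over finite
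times in general smooth fields.
\end{abstract}

\section{Introduction}
\label{intro}

An electron at a magnetic node of two counter-propagating, circularly polarized
beams sees a rotating electric field. It radiates gamma-rays, which the field
converts into pairs \cite{Bell,Kirk}. When its quantum parameter
$\eta\approx\gamma|\bm{E}_\perp+\bm{v}\times\bm{B}|/E_{\rm crit}$ is small, the
rate of this two-step process is controlled by the factor $\exp[-16/(3\eta)]$
\cite{Ritus72}. The yield is therefore sensitive to the fluctuations of $\eta$
caused by random photon recoil, an effect known as straggling \cite{Shen}.
Duclous, Kirk and Bell \cite{DKB} compared stochastic and continuous losses
numerically. They found about 40\% more pairs on a sample orbit at the node, and
up to five times more for electrons released near it. The ratio was largest at
the lowest intensity they considered.

Later simulations examined straggling in beam--laser collisions
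\cite{Blackburn}, its effect on the mean energy and drift in a standing wave
\cite{Bashinov}, and the avalanche in a rotating field \cite{Elkina}. For plane
waves, which do not reaccelerate the electron, Torgrimsson \cite{Torgrimsson}
resummed radiation reaction in the trident probability to all orders. For the
rotating field, Nerush {\it et al} \cite{Nerush} expressed the tails of the
cascade spectra approximately in terms of the growth rate. Analytical formulae
for the growth rate itself use typical values of $\gamma$ and $\eta$
\cite{Grismayer,Mercuri}; a recent comparison with simulations is given in
\cite{Beverido}. In particular, Grismayer {\it et al} \cite{Grismayer} obtained a
weak-field growth rate proportional to $\exp[-8/(3\eta_0)]$, where
\begin{equation}
\eta_0=\frac{a^2\hbar\omega}{m_{\rm e}c^2}\ ,\qquad
a=\frac{eE_0}{m_{\rm e}c\omega}
\end{equation}
for a field of amplitude $E_0$ and frequency $\omega$. To our knowledge, the
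weak-field exponents of the stochastic problem have not been determined.

In this paper we determine them. Let $P$ and $P_{\rm c}$ be the long-time pair
rates per electron with stochastic and with continuous losses, and let
$\Gamma_{\rm a}$ be the avalanche growth rate, all in units of $\omega$. The
strength of radiation damping is measured by $R=\frac23\alpha_{\rm f}a\eta_0$.
For the model described in section~\ref{model}, we prove in
sections~\ref{weak} and \ref{aval} that, as $\eta_0\to0$ and $R\to0$,
\begin{equation}
\label{main}
\eta_0\ln P\to-S\ ,\qquad \eta_0\ln\Gamma_{\rm a}\to-\frac S2\ ,\qquad
4<S<\frac{11+\sqrt{185}}{6}<4.101\ .
\end{equation}
The constant $S$ is given exactly by (\ref{Sdef}). Since
$\eta_0\ln P_{\rm c}\to-16/3$, the ratio $P/P_{\rm c}$ eventually exceeds
$\exp(1.23/\eta_0)$. In section~\ref{strong} we give an explicit exponential
lower bound on this ratio for every fixed $R$. Section~\ref{off} treats finite
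times and orbits away from the node.

The mechanism is the excitation of a damped oscillation by the quanta that damp
it. It is familiar from electron synchrotrons \cite{Sands} and, as quantum
activation, from driven oscillators \cite{Dykman}. We borrow the idea of a
quasipotential from \cite{FW}, and that of perturbed exponential test functions
from \cite{FK}. The estimates needed here are proved directly.

\section{Description of the stochastic model}
\label{model}

We use the standard Monte Carlo model \cite{DKB,Elkina}: prescribed fields,
unpolarized locally constant field rates \cite{Erber,Ritus85}, and collinear
emission and decay. The kinematics are ultra-relativistic, as is appropriate for
$a\gg1$. All our results are statements about this model. Time is measured in
units of $1/\omega$, and
\begin{equation}
\delta=\frac32\,\eta_0\ ,\qquad \nu=\frac{\sqrt3}{2\pi}\,\alpha_{\rm f}a\ .
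\end{equation}

At the node we consider momenta in the plane of the field. We write the momentum
as $am_{\rm e}c\,z$, with $z$ complex, using axes that rotate so that the
electric force points along $+\rmi$. Electrons and positrons then obey the same
equations. With $x={\rm Re}\,z$, one has $\gamma=a|z|$ and $\eta=\eta_0|x|$.
Between emissions,
\begin{equation}
\label{flow}
\frac{\rmd z}{\rmd t}=-\rmi(z-1)\ .
\end{equation}
Thus, if $z=1+r\rme^{\rmi\phi}$, the radius $r$ is constant and $\phi$ decreases
at unit rate.

A photon that takes a fraction $u$ of the momentum moves the electron to
\begin{equation}
\label{jump}
z_\xi=(1-u)z=\frac{z}{1+\delta|x|\xi}\ ,\qquad \xi=\frac{2u}{3\eta(1-u)}\ .
\end{equation}
The rate of such events is $\nu w\,\tilde n\,\rmd\xi$, where $w=|x|/|z|$ and
\begin{equation}
\tilde n=(1-u)^2n(\xi)+u^2(1-u)K_{2/3}(\xi)\ ,\qquad
n(\xi)=\int_\xi^\infty K_{5/3}(\xi')\,\rmd\xi'\ .
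\end{equation}
Because $K_{2/3}\le n$, we have $(1-u)^2n\le\tilde n\le n$. At large $\xi$, $n$
is asymptotically proportional to $\xi^{-1/2}\rme^{-\xi}$. Its moments are
\begin{equation}
\label{moments}
m_j=\int_0^\infty\xi^jn\,\rmd\xi=\frac{2^j}{j+1}\,
\Gamma\Big(\frac j2+\frac16\Big)\,\Gamma\Big(\frac j2+\frac{11}6\Big)\ .
\end{equation}
Hence $R=m_1\nu\delta$, and $\mu\equiv m_0/m_1=15\sqrt3/8=3.247\ldots$ The total
emission rate is at most $\nu m_0w=\mu Rw/\delta$.

An emission changes $r$ into $r'=|(1-u)(z-1)-u|$, so that
\begin{equation}
\label{disc}
r'-1\le(1-u)(r-1)\ .
\end{equation}
Every disc $r\le r_0$ with $r_0\ge1$ is therefore invariant. We fix such a disc
containing the initial point $z_{\rm in}$. An electron at rest has $r=1$.

The generator of the process is
\begin{equation}
Lf(z)=Df(z)+\nu w\int_0^\infty\tilde n\,[f(z_\xi)-f(z)]\,\rmd\xi\ ,
\end{equation}
where $D$ is the forward derivative along (\ref{flow}). For a rate $\Gamma>0$
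we define $\langle f\rangle_\Gamma=\Gamma\int_0^\infty\rme^{-\Gamma t}\,
{\rm E}f(z(t))\,\rmd t$, where E is the expectation. We write
$\langle f\rangle_0$ for the long-time average of ${\rm E}f$, along any sequence
of times for which the averages concerned converge. For Lipschitz $f$ and
$\Gamma\ge0$, Dynkin's formula \cite{Davis} gives
\begin{equation}
\label{dynkin}
\langle Lf\rangle_\Gamma=\Gamma\,[\langle f\rangle_\Gamma-f(z_{\rm in})]\ .
\end{equation}

The scaled momentum $k$ of a photon equals $uz$ at emission and then obeys
$\rmd k/\rmd t=-\rmi k$. Its decay rate $W(k)$ satisfies \cite{Erber,Ritus85}
\begin{equation}
\label{W}
c\,\nu w(k)\,\rme^{-4/(\delta|{\rm Re}\,k|)}\le W(k)\le
C\nu\,\rme^{-4/(\delta|{\rm Re}\,k|)}\ ,
\end{equation}
where the lower bound is for $\delta|k|\le1$. From here on, $c$ and $C$ denote
positive constants independent of $\delta$ and $\nu$. Except in
section~\ref{aval}, we follow \cite{DKB} in allowing each photon to decay over
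one wavelength, at the rate it had on emission. The pair rate of an electron is
then
\begin{equation}
p(z)=\nu w\int_0^\infty\tilde n\,\big(1-\rme^{-2\pi W(uz)}\big)\,\rmd\xi\ ,
\qquad P=\langle p\rangle_0\ .
\end{equation}

All limits have $\delta\to0$ and $\delta\ln\nu\to0$, so that powers of $\nu$ do
not affect exponents. This holds whenever $a$ varies as a power of $\eta_0$. For
any $Y\ge|x|$,
\[
\xi+\frac{4}{\delta uY}\ge\frac1{\delta Y}\Big(\frac u{1-u}+\frac4u\Big)
\ge\frac8{\delta Y}\ .
\]
Since $n\,\rme^{(1-\epsilon)\xi}$ is integrable for $0<\epsilon<1$, it follows
that
\begin{equation}
\label{pup}
\int_0^\infty n\,\rme^{-4/(\delta uY)}\,\rmd\xi\le
C_\epsilon\,\rme^{-8(1-\epsilon)/(\delta Y)}\ .
\end{equation}
Conversely, for $x>0$, photons with $2/3\le u\le3/4$ are emitted at the rate
$\exp[-(2/x+o(1))/\delta]$ and have $W\ge c\nu w\,\rme^{-6/(\delta x)}$. We thus
recover the known local exponent,
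\begin{equation}
\label{plocal}
p(z)=\exp[-(8/x+o(1))/\delta]=\exp[-(16/3+o(1))/\eta]\ ,
\end{equation}
uniformly on compact subsets of $x>0$.

The continuous model replaces the jumps by their mean. As $\delta\to0$ at fixed
$R$, its equation of motion becomes
\begin{equation}
\label{LL}
\frac{\rmd z}{\rmd t}=-\rmi(z-1)-R\,\frac{x^2}{|z|}\,z\ .
\end{equation}
The only equilibrium is the steady circular orbit \cite{Zeldovich,Bell},
$z_{\rm c}=\rme^{\rmi\theta}\cos\theta$ with $\tan\theta=R\cos^3\theta$. In terms
of $r_{\rm c}=|z_{\rm c}-1|=\sin\theta$,
\begin{equation}
\label{steady}
x_{\rm c}=1-r_{\rm c}^2\ ,\qquad R=\frac{r_{\rm c}}{(1-r_{\rm c}^2)^2}\ ,\qquad
\eta_{\rm c}=\eta_0x_{\rm c}\ .
\end{equation}
The quantum reduction of the mean loss multiplies $R$ by $1+o(1)$. The pair rate
on the steady orbit is therefore
$P_{\rm c}=\exp[-(16/3+o(1))/\eta_{\rm c}]$.

\section{Straggling effects}

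Two beams of wavelength $1\,\mu$m, each of intensity
$I_{24}\times10^{24}\,\mbox{W cm}^{-2}$, give $a\approx1200\,I_{24}^{1/2}$,
$\eta_0\approx3.5\,I_{24}$ and $R\approx21\,I_{24}^{3/2}$. Lowering the intensity
makes both $\eta_0$ and $R$ small while $a$ is still large. We first study the
corresponding {\em weak damping} limit, $\delta\to0$ and $R\to0$, and then the
limit $\delta\to0$ at fixed $R$.

\subsection{Exact exponent at a $B=0$ node, for weak damping}
\label{weak}

For $s<1$, define
\begin{eqnarray}
\psi(s)=\frac1{m_1}\int_0^\infty n(\xi)\,(\rme^{s\xi}-1)\,\rmd\xi\ ,\\
\label{H}
H(r,\lambda)=\frac1{2\pi}\int_0^{2\pi}w\,
\psi\big(-\lambda|x|(r+\cos\phi)\big)\,\rmd\phi\ ,
\end{eqnarray}
where $x$ and $w$ are evaluated at $z=1+r\rme^{\rmi\phi}$. We show in
\ref{AppA} that, for $0<r<1$, the equation $H=0$ has exactly one root
$\lambda(r)$ in $0<\lambda<(1-r)^{-2}$. This root is continuous in $r$, $H$ is
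negative below it and positive above it, and
\begin{equation}
\label{lambda}
\frac{4r}{(1-r^2)^2}<\lambda(r)<\frac{5r}{(1-r^2)^2}\ .
\end{equation}
The exponent in (\ref{main}) is
\begin{equation}
\label{Sdef}
S=\frac23\,\sigma\ ,\qquad
\sigma=\min_{0\le r<1}\Big[V(r)+\frac8{1+r}\Big]\ ,\qquad
V(r)=\int_0^r\lambda(r')\,\rmd r'\ .
\end{equation}

By (\ref{lambda}), for $r>0$ the expression in square brackets lies strictly
between
\[
\frac1{1-r}+\frac9{1+r}-2\qquad\mbox{and}\qquad
\frac{5/4}{1-r}+\frac{37/4}{1+r}-\frac52\ .
\]
The minimum of $A/(1-r)+B/(1+r)$ is $(\sqrt A+\sqrt B)^2/2$. Hence
\begin{equation}
\label{sigma}
6<\sigma<\frac{11+\sqrt{185}}4<6.151\ ,
\end{equation}
which gives the bounds on $S$ in (\ref{main}). The lower expression exceeds $6.5$
at $r=0$ and for $r\ge3/4$, so any minimizer $r_*$ in (\ref{Sdef}) lies in
$(0,3/4)$.

The function $V$ measures how rarely an orbit of radius $r$ is occupied. Fix
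$0<\rho<1$ and $\epsilon>0$. We prove in \ref{AppB} that, sufficiently far into
the weak damping limit and for all initial points with $r\le r_0$,
\begin{eqnarray}
\label{upper}
\langle{\bf 1}_{r\ge\rho}\rangle_\Gamma\le
\rme^{\epsilon/\delta}\big(\rme^{-V(\rho)/\delta}+\Gamma\big)
\qquad&(\Gamma\ge0)\ ,\\
\label{lower}
\langle{\bf 1}_{x\ge1+\rho}\rangle_\Gamma\ge\rme^{-(V(\rho)+\epsilon)/\delta}
\qquad&(0\le\Gamma\le\rme^{-\epsilon/\delta})\ .
\end{eqnarray}
As $x\le|z|\le1+r$, these bounds determine the tail of the electron spectrum: the
fraction of time spent at $\gamma\ge a(1+\rho)$ is
$\exp[-(V(\rho)+o(1))/\delta]$.

To find $P$, choose $\rho_1<1$ with $V(\rho_1)>\sigma$. Divide the disc into
finitely many annuli of width at most $\epsilon$ covering $r\le\rho_1$, and the
remaining annulus $\rho_1\le r\le r_0$. Applying (\ref{upper}) to each gives
\begin{equation}
\label{shell}
\big\langle\rme^{-8(1-\epsilon)/[\delta(1+r)]}\big\rangle_\Gamma\le
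\rme^{O(\epsilon)/\delta}\Big(\rme^{-\sigma/\delta}
+\Gamma\,\rme^{-8/[\delta(1+r_0)]}\Big)\ .
\end{equation}
With $\Gamma=0$, and $Y=1+r$ in (\ref{pup}), this shows that
$\limsup\delta\ln P\le-\sigma$. Equations (\ref{plocal}) and (\ref{lower}) with
$\rho=r_*$ give $\liminf\delta\ln P\ge-\sigma$. This proves the first limit in
(\ref{main}). Since $\eta_{\rm c}/\eta_0\to1$,
\begin{equation}
\eta_0\ln\frac{P}{P_{\rm c}}\to\frac{16}3-S\ ,\qquad
1.23<\frac{16}3-S<\frac43\ .
\end{equation}

A single hard photon can also carry the electron from $z=1$ to radius $r$. By
(\ref{jump}), this requires $\delta\xi=r/(1-r)$, which exceeds $V(r)$ because
$\lambda<(1-r)^{-2}$. The cumulative effect of many emissions is thus
exponentially more effective than one large recoil.

\subsection{Growth rate of the avalanche}
\label{aval}

We now take the rotating field to be uniform, follow every photon until it
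decays, and let the new leptons radiate in turn. Of the decay kinematics we need
only that the two leptons have $|z_1|+|z_2|=|k|$. The seed is an electron at
rest. The growth rate is $\Gamma_{\rm a}=\limsup_{t\to\infty}t^{-1}\ln{\rm
E}N(t)$, where $N(t)$ is the number of leptons.

Equivalently, $\Gamma_{\rm a}$ is the infimum of the $\Gamma>0$ for which
${\rm E}\sum\rme^{-\Gamma t_j}$ is finite, where $t_j$ runs over all birth times.
For a lepton that starts from $z$, let ${\cal K}f(z)$ be the expectation of
$\sum\rme^{-\Gamma t_j}f(z_j)$ over the leptons born directly from its photons.
Summing over generations, we must decide whether $\sum_{n\ge0}{\cal K}^n1$
converges.

Let $Q(k)$ be the expectation of $\rme^{-\Gamma\tau}$, where $\tau$ is the
lifetime of a photon, and let $\overline W$ be the average of $W$ over a period.
The photon decays in each period with probability
$\Pi=1-\rme^{-2\pi\overline W}$. Summing a geometric series gives
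$Q\ge\Pi/(\rme^{2\pi\Gamma}-1+\Pi)$. Also $Q\le\max W/\Gamma$. For
$\Gamma\le1$, therefore,
\begin{equation}
\label{Q}
c\min\big(1,\overline W/\Gamma\big)\le Q(k)\le
\min\big(1,C\nu\,\Gamma^{-1}\rme^{-4/(\delta|k|)}\big)\ .
\end{equation}
Fix $0<\zeta<0.1$.

{\it Lower bound.} Take $\Gamma=\exp[-(\sigma/2+\zeta)/\delta]$ and $x_*=1+r_*$,
and let $\cal B$ be the disc $r\le7$. Count only photons with $2/3\le u\le3/4$
that are emitted from points of $\cal B$ with $x\ge x_*$. They have $|k|\le6$, so
their pairs are born in $\cal B$. Their emission rate is at least
$\exp[-(2/x_*+o(1))/\delta]$, and they have
$\overline W\ge\exp[-(6/x_*+o(1))/\delta]$. Because $6/x_*>24/7>\sigma/2+\zeta$,
(\ref{Q}) gives $Q\ge\Gamma^{-1}\exp[-(6/x_*+o(1))/\delta]$. The discounted time
spent at $x\ge x_*$ is $\Gamma^{-1}\langle{\bf 1}_{x\ge x_*}\rangle_\Gamma$.
By (\ref{lower}),
\[
{\cal K}{\bf 1}_{\cal B}\ge\Gamma^{-2}\rme^{-(\sigma+o(1))/\delta}\ge1
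\qquad\mbox{on }{\cal B}\ .
\]
The sum over generations diverges, and $\Gamma_{\rm a}\ge\Gamma$.

{\it Upper bound.} Take $\Gamma=\exp[-(\sigma/2-\zeta)/\delta]$. Successive
generations can reach arbitrarily large momenta, so we use the weight
$f=2+\ell^3$, with $\ell=\max(r-1,0)$. It suffices to show that
\begin{equation}
\label{super}
1+{\cal K}f\le f\ ,
\end{equation}
because iteration then gives $\sum{\cal K}^n1\le f$. As $\ell\le|z|$, a photon
contributes at most $Q(k)(4+|k|^3)$ to ${\cal K}f$. Moreover (\ref{Q}), with
$\sigma/2<3.1$ and $\nu\delta\to0$, implies $Q\le\min(1,|k|^2)$ for small
$\delta$.

Consider first the photons emitted while $\ell>1/2$, and put
$M_j=\int\tilde n\,u^j\rmd\xi$. They contribute at a rate no larger than
\begin{equation}
\label{hot}
\nu w\,\big(4M_2|z|^2+M_3|z|^3\big)\le\nu wM_1\ell^3\ .
\end{equation}
To check this inequality, note that $M_3/M_1$ is a continuous function of $\eta$,
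is less than 1, and tends to 0 as $\eta\to0$. As $\eta\to\infty$, the normalized
spectrum in $u$ tends to a density proportional to
$u^{-2/3}(1-u)^{-1/3}(2-2u+u^2)$, so the limit of $M_3/M_1$ is again less than 1.
Hence $\sup M_3/M_1<1$. Since $|z|\le\ell+2$ and $M_2\le M_1$, (\ref{hot}) holds
for all $\ell$ above some $\ell_0$ that is independent of $\delta$. For
$1/2<\ell\le\ell_0$ it holds at small $\delta$, because there
$M_3/M_1\le M_2/M_1\to0$ uniformly.

By (\ref{disc}), $\ell$ never increases, and each emission lowers $\ell^3$ by at
least $u\ell^3$. The expected time integral of the right-hand side of (\ref{hot})
is therefore at most the initial value of $\ell^3$.

Once the lepton has entered the disc $r\le3/2$ it stays there, and
$4+|k|^3<20$. We restart the process at that time, and use (\ref{Q}),
(\ref{pup}) and (\ref{shell}) with $r_0=3/2$. The remaining photons contribute
at most
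\[
\rme^{O(\epsilon)/\delta}\big(\Gamma^{-2}\rme^{-\sigma/\delta}
+\Gamma^{-1}\rme^{-16/(5\delta)}\big)\ .
\]
This is below 1 for small $\epsilon$ and $\delta$, since $\sigma/2<16/5$. Thus
${\cal K}f\le\ell^3+1$, which is (\ref{super}), and $\Gamma_{\rm a}\le\Gamma$.
Letting $\zeta\to0$ completes the proof of (\ref{main}).

The growth exponent $S/2$ lies between $2$ and $2.051$. The halving of the pair
exponent already occurs in \cite{Grismayer}. What changes is the exponent to be
halved: the growth rate eventually exceeds the mean-trajectory value by more than
$\exp(0.61/\eta_0)$.

\subsection{Enhancement at a $B=0$ node, for arbitrary damping}
\label{strong}

For every fixed $R>0$ we show that
\begin{equation}
\label{allR}
\liminf_{\eta_0\to0}\ \eta_{\rm c}\ln\frac P{P_{\rm c}}\ge\frac14\ ,
\end{equation}
and that $1/4$ can be replaced by $2/3$ if $R\ge0.62$. At a wavelength of
$1\,\mu$m, the latter range includes the values of $R$ for all $I_{24}\ge0.1$.

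The electron is usually near $z_{\rm c}$. Indeed, the vector field in (\ref{LL})
is continuously differentiable, and its divergence $-3Rx^2/|z|$ is negative almost
everywhere, so it has no closed orbit. At $z_{\rm c}$ its Jacobian has trace
$-3\tan\theta$ and determinant $1+4\tan^2\theta$. By the Poincar\'e--Bendixson
theorem, this sink attracts the whole invariant disc, and by compactness it does
so uniformly. The drift of the stochastic process converges uniformly to
(\ref{LL}), and its martingale part has variance $O(\delta t)$. The inequalities
of Doob and Gronwall then give convergence in probability on bounded time
intervals, uniformly in the initial point (compare \cite{Kurtz}). By the Markov
property, for small $\delta$ any fixed neighbourhood of $z_{\rm c}$ has
probability at least $1/2$ at all late times.

Any specified history that starts near $z_{\rm c}$ now gives a bound of the form
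$P\ge\exp[-(J+o(1))/(\delta x_{\rm c})]$, on letting the neighbourhood shrink
after $\delta\to0$. The continuous model has $J=8$. The left-hand side of
(\ref{allR}) is therefore at least $\frac23(8-J)$. We use two histories.

In the first, the electron stops radiating and moves along the circle
$r=r_{\rm c}$ until $x=x_{\rm c}/(1-v_1)$, where $0<v_1<r_{\rm c}$. The
probability is at least $\exp[-(\mu R/\delta)\int w\,\rmd t]$. Equations
(\ref{plocal}) and (\ref{steady}), with the change of variable (\ref{change}),
give
\begin{equation}
8-J=8v_1-\mu\int_0^{v_1}\frac{A(v)\,\rmd v}{\sqrt{1-v^2/r_{\rm c}^2}}\ ,\qquad
A(v)=\frac1{(1-v)\sqrt{1-v^2}}\ .
\end{equation}
At fixed $v_1$ this increases with $r_{\rm c}$. Put
$v_1=r_{\rm c}\sin\vartheta$ and bound the convex function $A$ by its chord. Then
\[
8-J\ge8v_1-\mu r_{\rm c}\big[\vartheta+(A(v_1)-1)\tan(\vartheta/2)\big]\ .
\]
For $r_{\rm c}=1/8$ and $\vartheta=\pi/3$, the right-hand side exceeds
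$0.866-0.456>3/8$. For $r_{\rm c}=0.42$ and $\vartheta=\pi/4$, it exceeds
$2.375-1.349>1$. Since $r_{\rm c}=0.42$ corresponds to $R<0.62$, only the case
$r_{\rm c}<1/8$ remains.

For this case, let the electron emit one photon with $u$ close to $1/2$, and then
stop radiating. The emission has $\xi\simeq1/(\delta x_{\rm c})$ and adds 1 to
$J$. The new radius is $|z_{\rm c}/2-1|=(r_{\rm c}^2+x_{\rm c}/4)^{1/2}\ge1/2$,
and $0<\phi<\pi$. The electron thus reaches $x\ge3/2$ within a time $\pi$, and
\[
J\le1+\frac{\pi\mu r_{\rm c}}{1-r_{\rm c}^2}+\frac{16}3(1-r_{\rm c}^2)\ .
\]
This bound increases with $r_{\rm c}$ on $[0,1/8]$ and is below $7.55$ at the end
point. Again $8-J>3/8$, which proves (\ref{allR}).

\subsection{Enhancement over finite times, off $B=0$ nodes}
\label{off}

Let the fields be $E_0$ times fixed functions of the scaled time and position,
bounded together with their first two derivatives. The scaled momentum $z$ is now
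a three-vector, and $\eta=\eta_0X$ with
$X=|z|\,|\bm{E}_\perp+\bm{v}\times\bm{B}|/E_0$. The emission rate, the damping
term in (\ref{LL}) and the estimates (\ref{pup}) and (\ref{plocal}) hold with $X$
in place of $|x|$.

Fix $R>0$, the scaled initial data and a duration $t_{\rm max}$. Assume that the
limiting continuous trajectory has $z\ne0$ on $[0,t_{\rm max}]$, and that $X$
attains its maximum $X_{\rm m}>0$ at a time $t_{\rm m}>0$. Then the expected
numbers of pairs with stochastic and with continuous losses satisfy
\begin{equation}
\label{general}
\liminf_{\eta_0\to0}\ \eta_0\ln(N_{\rm s}/N_{\rm c})>0\ .
\end{equation}

To prove this, note that the limiting equation of motion is Lipschitz near the
trajectory. As in section~\ref{strong}, both models converge to that trajectory.
In particular $N_{\rm c}\le\exp[-(8/X_{\rm m}-o(1))/\delta]$. Let the stochastic
electron follow the trajectory until $t_{\rm m}-\Delta$, and then emit nothing for
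a short time $\Delta$. With $w_{\rm m}$ the value of $X/|z|$ at $t_{\rm m}$, the
probability is at least
$\exp[-(\mu Rw_{\rm m}\Delta+O(\Delta^2)+o(1))/\delta]$.

Up to terms of order $\Delta^2$, removing the damping leaves the position at
$t_{\rm m}$ unchanged and multiplies the momentum by
$1+RX_{\rm m}w_{\rm m}\Delta$. It therefore lowers $1/X$ by
$Rw_{\rm m}\Delta+O(\Delta^2)$. Integrating (\ref{plocal}) over an arbitrarily
short interval ending at $t_{\rm m}$ gives
\[
\liminf\delta\ln(N_{\rm s}/N_{\rm c})\ge(8-\mu)Rw_{\rm m}\Delta-O(\Delta^2)\ .
\]
Since $\mu<8$, this is positive for small $\Delta$.

\section{Conclusion}

The increase in yield found numerically in \cite{DKB} has no finite limit at
small $\eta$, because straggling lowers the exponent of pair production. In a
rotating field with weak damping, $16/3$ is replaced by the constant $S$ of
(\ref{Sdef}), which lies between $4$ and $4.101$. The exponent $8/3$ of the
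avalanche growth rate is replaced by $S/2$. In this limit the pairs come from
exponentially rare electrons, which a description in terms of mean energies
leaves out.

These results have three limitations. They determine exponents but not
prefactors, so they do not predict the size of the enhancement at
$\eta_0\ge0.35$, where the calculations of \cite{DKB} were made. Nor do they
conflict with the success of the formulae of \cite{Grismayer,Mercuri} at moderate
and high intensity. Secondly, at fixed $R$ we have lower bounds on the
enhancement, but not its exact exponent. Finally, the node of a real standing wave
is unstable \cite{Kirk}. The long-time results refer to the ideal rotating field,
and it is (\ref{general}) that applies to electrons leaving the node.

\appendix
\section{Existence of the root $\lambda(r)$, and bounds}
\label{AppA}

Inserting $K_{5/3}(\xi)=\int_0^\infty\rme^{-\xi\cosh\tau}\cosh(5\tau/3)\,\rmd\tau$
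in the definition of $\psi$ gives
\begin{equation}
\label{rep}
\psi(s)={\rm E}\,\frac{s}{1-sb}\ ,\qquad b=\frac1{\cosh\tau}\ ,
\end{equation}
where $\tau>0$ has the probability density $\cosh(5\tau/3)/(m_1\cosh^3\tau)$.
The moments of $b$ are $b_j=m_{j+1}/[(j+1)!\,m_1]$. From (\ref{moments}),
\[
b_1=\frac{55\sqrt3}{144}<\frac23\ ,\qquad b_2=\frac{14}{27}\ ,\qquad
\frac{b_{j+2}}{b_j}=\frac{(j+4/3)(j+14/3)}{(j+3)(j+4)}\ .
\]
With $\beta=b_2/b_1$, we shall use
\begin{eqnarray}
\label{i1}
\psi(s)\le s/(1-2s/3)&(s\le0)\ ,\\
\label{i2}
\psi(s)\le s\,[3(1-s)^{-1/2}-1]/2\qquad&(0\le s<1)\ ,\\
\label{i3}
\psi(s)\ge s+b_1s^2/(1-\beta s)&(s<1)\ .
\end{eqnarray}
The first follows from Jensen's inequality, since $s/(1-sb)$ is concave in $b$
for $s\le0$. The third follows from $\psi=s+s^2{\rm E}[b/(1-sb)]$ and Jensen's
inequality for the distribution weighted by $b/b_1$. For the second, write
$(1-s)^{-1/2}=\sum c_js^j$. It suffices that $b_j/c_j\le3/2$ for $j\ge1$. To two
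decimals, the first six ratios are $1.32$, $1.38$, $1.40$, $1.40$, $1.41$ and
$1.41$. The difference $b_{j+2}/c_{j+2}-b_j/c_j$ has the sign of
$124+51j-19j^2$, which is negative for $j\ge5$.

On a circle of radius $r<1$, put $v=1-(1-r^2)/x$, which ranges over $[-r,r]$.
Using $|z|^2=2x-(1-r^2)$, one finds
\begin{equation}
\label{change}
\fl x(r+\cos\phi)=\frac{(1-r^2)^2}{r}\,\frac{v}{(1-v)^2}\ ,\qquad
w\,|\rmd\phi|=\frac{(1-r^2)\,|\rmd v|}{(1-v)\sqrt{1-v^2}\sqrt{r^2-v^2}}\ .
\end{equation}
Write $\lambda=\Lambda r/(1-r^2)^2$ and combine the contributions of $v$ and
$-v$. Then
\begin{eqnarray}
H=\frac{1-r^2}{\pi}\int_0^r\frac{G(v)\,\rmd v}{(1-v^2)^{3/2}\sqrt{r^2-v^2}}\ ,\\
G(v)=(1+v)\,\psi\Big(-\frac{\Lambda v}{(1-v)^2}\Big)
+(1-v)\,\psi\Big(\frac{\Lambda v}{(1+v)^2}\Big)\ .
\end{eqnarray}

For $\Lambda=4$, the two arguments are $1-y^{-2}$ and $1-y^2$, where
$y=(1-v)/(1+v)$ lies in $(0,1)$. By (\ref{i1}) and (\ref{i2}),
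\[
\frac{G}{(1+v)(1-y^2)}\le-\frac3{2+y^2}+\frac{3-y}2
=-\frac{y(1-y)(2-y)}{2(2+y^2)}<0\ .
\]
Thus $H<0$ at $\Lambda=4$.

The function $H$ is strictly convex in $\lambda$ and vanishes at $\lambda=0$. The
argument of $\psi$ in (\ref{H}) has a quadratic maximum at $\phi=\pi$, where it
equals $\lambda(1-r)^2$. By (\ref{rep}), $\psi\ge c(1-s)^{-1/2}$ near $s=1$, so
Fatou's lemma shows that $H\to\infty$ as $\lambda\uparrow(1-r)^{-2}$. There is
therefore exactly one positive root. It is simple, hence continuous in $r$, and
it obeys the lower bound in (\ref{lambda}).

If $5r\ge(1+r)^2$, the upper bound in (\ref{lambda}) follows from
$\lambda<(1-r)^{-2}$. Otherwise $r<0.4$. Take $\Lambda=5$ and
$d=4-5\beta$, so that $0<d<0.082$. By (\ref{i3}),
\begin{eqnarray*}
\frac{(1-v^2)^2G}{5v}&\ge&-6v-2v^3+5b_1v
\left[\frac{(1+v)^3}{(1+v)^2-dv}+\frac{(1-v)^3}{(1-v)^2+dv}\right]\\
&\ge&2v\left[5b_1\Big(1-\frac{dv^2}{1-v^2}\Big)-3-v^2\right]\ ,
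\end{eqnarray*}
where the second step uses $1/(1-q)\ge1+q$ for $q<1$. For $v\le0.4$, the last
bracket exceeds $3.25-3.16>0$. Thus $H>0$ at $\Lambda=5$, which completes the
proof of (\ref{lambda}).

\section{Estimates for the occupation of large orbits}
\label{AppB}

Throughout this appendix, $\epsilon$ is small and fixed before the weak damping
limit is taken, and $c$ and $C$ may depend on it. Exponents are obtained with
errors $O(\epsilon)$, and $\epsilon$ is rescaled at the end.

{\it Test functions.} Let $U(r)$ be smooth and non-decreasing, constant near
$r=0$, and such that $(1-r)^2U'<1$ on $[0,1]$. Treating $z$ as a plane vector,
put
\[
s(z)=-|x|\,z\cdot\nabla U=-U'(r)\,|x|\,(r+\cos\phi)\ ,\qquad
h(z)=w\,\psi(s(z))\ .
\]
We have $s\le(1-r)^2U'$ for $r<1$ and $s\le0$ for $r\ge1$, so $s\le s_0$ for some
$s_0$ in $[0,1)$. The function $h$ is Lipschitz on the disc, because it is the
product of the Lipschitz functions $-(x^2/|z|)\,z\cdot\nabla U$ and
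$\psi(s)/s$. Hence
\[
g(z)=\frac1{2\pi}\int_0^{2\pi}t\;h\big(1+(z-1)\rme^{-\rmi t}\big)\,\rmd t
\]
is Lipschitz and independent of $\delta$ and $R$. Integration by parts gives
$Dg=h-H(r,U')$. For $f=\exp[(U-Rg)/\delta]$, the relation $R/\delta=m_1\nu$ then
yields
\[
\frac{Lf}{m_1\nu f}=H(r,U')-h+\frac w{m_1}\int_0^\infty\tilde n
\Big[\frac{f(z_\xi)}{f(z)}-1\Big]\rmd\xi\ .
\]
By (\ref{jump}), $\rmd z_\xi/\rmd\xi=-\delta\,|{\rm Re}\,z_\xi|\,z_\xi$, and so
\[
\ln\frac{f(z_\xi)}{f(z)}=\int_0^\xi s(z_{\xi'})\,\rmd\xi'+O(R\xi)\ .
\]
This is at most $(s_0+O(R))\xi$. For bounded $\xi$ it tends to $s(z)\xi$, and
$\tilde n/n$ tends to 1, uniformly in $z$. By dominated convergence the integral
term tends to $h$. Therefore
\begin{equation}
\label{key}
Lf=m_1\nu f\,[H(r,U')+o(1)]\ ,
\end{equation}
uniformly on the disc.

{\it Proof of (\ref{upper}).} Choose $U$ with $U(0)=0$, with $0<U'<\lambda$ on
$[\epsilon,1)$ and $U'>0$ on $[1,r_0]$, and with
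\[
U(\epsilon)\le\epsilon\ ,\qquad U(\rho)\ge V(\rho)-\epsilon\ ,\qquad
U(r_0)\le U(\rho)+\epsilon\ .
\]
To achieve this, take $U'$ just below $\lambda$ on $[\epsilon,\rho]$ and let it
fall quickly to a small positive value beyond $\rho$. Then $H(r,U')<0$ on
$[\epsilon,r_0]$; for $r\ge1$ this is because $s<0$ at almost every $\phi$. By
compactness and (\ref{key}), $Lf\le-c\nu f$ for $r\ge\epsilon$, while
$Lf\le C\nu\rme^{2\epsilon/\delta}$ for $r<\epsilon$. Equation (\ref{dynkin})
gives
\[
c\nu\,\langle f\,{\bf 1}_{r\ge\epsilon}\rangle_\Gamma\le
C\nu\,\rme^{2\epsilon/\delta}+\Gamma f(z_{\rm in})\ .
\]
Now $f\ge\exp[(U(\rho)-\epsilon)/\delta]$ for $r\ge\rho$, and
$f(z_{\rm in})\le\exp[(U(\rho)+2\epsilon)/\delta]$. Since $\delta\ln\nu\to0$, this
proves (\ref{upper}).

{\it Proof of (\ref{lower}).} This time choose $U$ with $U(\epsilon)=0$ and
$\lambda<U'<\lambda+\epsilon$ on $[\epsilon/2,\rho]$, and constant for
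$r\ge\rho+\epsilon$. This is compatible with $(1-r)^2U'<1$, and
$\max U\le V(\rho)+O(\epsilon)$. Put $F=\max(1,f)$ and
$\kappa=\rme^{-9\epsilon/\delta}$. There are three cases.

(i) If $r<\rho$ and $f\ge1$, then $r>\epsilon/2$ for small $R$. Since $F\ge f$
everywhere, with equality at the point considered, (\ref{key}) gives
$LF\ge Lf\ge c\nu F\ge\kappa F$.

(ii) If $f<1$, then $r<2\epsilon$. Here $F=1$, $DF=0$, and no jump lowers $F$. An
emission with $8\epsilon/\delta\le\xi\le8\epsilon/\delta+1$ has
$6\epsilon\le u\le1/2$. It leads to a radius of at least $u-r\ge4\epsilon$, where
$F\ge2$. Hence $LF\ge c\nu\,n(8\epsilon/\delta+1)\ge\kappa F$.

(iii) If $r\ge\rho$, then $LF\ge-C\nu F$, because $|Df|\le C\nu f$ and the total
emission rate is at most $m_0\nu$.

Altogether, $LF\ge\kappa F-C(1+\nu)(\max F)\,{\bf 1}_{r\ge\rho}$. For
$\Gamma\le\kappa/2$, (\ref{dynkin}) implies
\[
C(1+\nu)(\max F)\,\langle{\bf 1}_{r\ge\rho}\rangle_\Gamma\ge
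(\kappa-\Gamma)\langle F\rangle_\Gamma\ge\kappa/2\ ,
\]
so that $\langle{\bf 1}_{r\ge\rho}\rangle_\Gamma\ge
\exp[-(V(\rho)+O(\epsilon))/\delta]$.

Finally, an electron with $r\ge\rho$ emits nothing during the next period with
probability at least $\rme^{-2\pi\mu R/\delta}$. It then spends a time of at least
$c$ in the region $x\ge1+\rho-\epsilon$. By the Markov property,
\[
2\pi\rme^{2\pi\Gamma}\langle{\bf 1}_{x\ge1+\rho-\epsilon}\rangle_\Gamma\ge
c\,\rme^{-2\pi\mu R/\delta}\langle{\bf 1}_{r\ge\rho}\rangle_\Gamma\ .
\]
Since $R\to0$ and $V$ is continuous, replacing $\rho$ by $\rho+\epsilon$ gives
(\ref{lower}).

\end{document}
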